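\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\setlength\parskip{4pt}
\title[Branch sets and the Hessian of frequency]{Branch sets of two-valued harmonic functions: a short proof via the Hessian of frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krummel and Wickramasekera proved that the branch set of a two-valued Dirichlet energy minimizing or $C^{1,\mu}$ harmonic function of $n$ variables is locally a finite union of locally compact, locally $(n-2)$-rectifiable sets. We give a short proof which uses neither Simon's blow-up method nor a Reifenberg theorem. The Hessian of the smoothed frequency, taken with respect to its centre, determines an $(n-2)$-plane at each scale. This plane turns at a rate bounded by the drop in frequency, rather than by the square root of the drop. Its total rotation is therefore small, and orthogonal projection gives both rectifiability and the measure bound. The same computation yields short proofs of the asymptotic expansion at almost every branch point and of the $C^{1,\beta}$ regularity of the branch set near points of least frequency.
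\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $u=\{u_1,u_2\}$ be a function on $\Omega$ whose values are unordered pairs of points of $\R^m$. We consider two classes of such functions:
\begin{itemize}
\item[(D)] $u$ is locally $W^{1,2}$ and locally minimizes Dirichlet energy;
\item[(H)] $u$ is $C^{1,\mu}$ for some $\mu\in(0,1)$, and wherever $u$ is locally a pair of single-valued $C^1$ functions, it is locally a pair of harmonic functions.
\end{itemize}
The \emph{branch set} $\cB_u$ consists of the points having no neighbourhood on which $u$ is a pair of single-valued harmonic functions.

Class (D) was introduced by Almgren \cite{Alm} in his study of area minimizing currents, and class (H) arises at branch points of stable minimal hypersurfaces. The bound $\dim_\cH\cB_u\le n-2$ is due to Almgren for (D) and to Simon and Wickramasekera \cite{SW} for (H). The finer structure of $\cB_u$ was found by Krummel and Wickramasekera \cite{KW}. Our purpose is to give a simpler proof of their main theorem, which is the following.

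\begin{thmA}
Let $u$ belong to class {\rm(D)} or {\rm(H)}. If $n=2$, then $\cB_u$ is discrete. If $n\ge3$ and $B\subset\Omega$ is a closed ball, then $\cB_u\cap B$ is the union of finitely many pairwise disjoint, locally compact sets, each of which is countably $(n-2)$-rectifiable and has locally finite $\cH^{n-2}$ measure. If $\cB_u$ meets the interior of $B$, then $\cH^{n-2}(\cB_u\cap B)>0$.
\end{thmA}

\noindent{\bf Remark.} In \cite{KW} the last assertion is worded for $\cB_u\cap B\neq\emptyset$. The interior is needed, as one sees from $u=\{\pm\Rea(x_1+ix_2)^{3/2}\}$ and a ball tangent to $\{x_1=x_2=0\}$.

We also reprove the two companion theorems of \cite{KW}. Write $h=(u_1+u_2)/2$ and $v=\{\pm(u_1-u_2)/2\}$, and put $k_0=1$ in class (D) and $k_0=3$ in class (H).

\begin{thmB}
Let $u$ belong to class {\rm(D)} or {\rm(H)}. For $\cH^{n-2}$-a.e.\ $Z\in\cB_u$ there are a rotation $Q_Z$, an integer $k_Z\ge k_0$, a vector $c_Z\in\mathbb C^m\setminus\{0\}$ and positive numbers $\rho_Z,C_Z,\gamma_Z$ such that, for $X\in B_{\rho_Z}(0)$ and $0<\sigma<\rho_Z$,
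\begin{gather*}
u(Z+Q_ZX)=\Big\{h(Z+Q_ZX)\pm\Big(\Rea\big(c_Z(x_1+ix_2)^{k_Z/2}\big)+\epsilon_Z(X)\Big)\Big\},\\
\sup_{B_\sigma(0)}|\epsilon_Z|^2\le C_Z\,\sigma^{k_Z+\gamma_Z}.
\end{gather*}
\end{thmB}

\begin{thmC}
Let $u$ belong to class {\rm(D)} or {\rm(H)}, and suppose that $v$ has frequency $k_0/2$ at $Z_0\in\cB_u$. Then in some neighbourhood of $Z_0$ the set $\cB_u$ is an $(n-2)$-dimensional $C^{1,\beta}$ submanifold, for some $\beta\in(0,1)$. The expansion of Theorem~B holds at every point $Z$ of this submanifold, with $k_Z=k_0$ and with $\rho_Z,C_Z,\gamma_Z$ independent of $Z$.
\end{thmC}

The bound on $\epsilon_Z$ implies both the $L^2$ and the supremum bounds stated in \cite{KW}. The hypothesis of Theorem~C holds whenever one blow-up of $v$ at $Z_0$ is homogeneous of degree $k_0/2$, and in particular whenever the expansion holds at $Z_0$ with $k_{Z_0}=k_0$.

Two methods have been used for these results. The first is Simon's \cite{Si}, followed in \cite{KW}, in its $q$-valued sequel \cite{KW2}, and for spinors in \cite{LPZ}. It requires a graphical representation, non-concentration estimates, a classification of homogeneous solutions of a linearized problem, an excess decay lemma and a covering argument. The second is that of Naber and Valtorta \cite{NV}, applied to class (D) by De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV}. Stanbury \cite{St} has recently shown that the derivative of a multi-valued $C^1$ harmonic function is minimizing, which extends \cite{DMSV} to class (H). This second method rests on the Reifenberg-type theorems of \cite{NV} and \cite{AT}, and does not give Theorems B and C. It does give finite measure and Minkowski bounds for the whole of $\cB_u\cap B$. These go beyond Theorem~A, and we do not reprove them.

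\noindent{\bf Outline of the method.} Let $N(Z,\rho)$ be the smoothed frequency of $v$ with centre $Z$ and radius $\rho$. Its monotonicity formula has the form $\rho\partial_\rho N=2\int|w|^2k$, where $w$ measures the failure of homogeneity about $Z$ and $k$ is a smooth weight. If we differentiate this formula in $Z$, the term linear in $w$ is exactly $-2\nabla N$. Thus
\[
\rho\,\partial_\rho\big(\rho^2\nabla N\big)=2\rho^2\int|w|^2\,\nabla k, \tag{$\star$}
\]
and the right side is \emph{quadratic} in $w$. One more derivative shows that the approximate kernel of $\rho^2\nabla^2N$, which is the approximate axis of $v$, turns at a rate bounded by the drop in frequency at $n-1$ well-spread points. Drops in frequency are summable over scales, whereas their square roots, which bound the usual flatness numbers, need not be. So one fixed plane serves at all scales, and a definite part of the branch set is a Lipschitz graph over it. This proves Theorem~A, without any use of Section~\ref{s:decay}.

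For Theorems B and C we prove decay of the frequency under Simon's ``no gaps'' hypothesis. If decay fails, $(\star)$ forces the relevant branch points to lie extremely close to a plane, and an integration by parts then gives a contradiction. No linearized problem has to be solved, and all degrees of homogeneity are treated alike.

Several ingredients are borrowed. The smoothed frequency comes from \cite{DS2}. Its first derivatives, and estimates like Lemma~\ref{l:two}(a),(c), are in \cite{DMSV}. Averaging the frequency drop over well-spread points is an idea of \cite{NV}, and spatial derivatives of a mollified monotone quantity are used in \cite{NV2} to construct approximating submanifolds. Stopping at balls of low density in order to build a Lipschitz graph goes back to \cite{DaSe,Le}. Lemma~\ref{l:id} is a form of the test-function computation of \cite{Si} and \cite[Section~6]{KW}. To our knowledge, the quadratic bound on the rotation (Lemma~\ref{l:tilt}) and the use of $(\star)$ in the proof of decay are new. No result of \cite{KW} or of the later papers is assumed.

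\section{Preliminaries: the two classes and their cylindrical members}\label{s:prelim}

Throughout, $d=n-2$, balls $B_\rho(Z)$ are open, and $B_\rho=B_\rho(0)$. We may assume that $\Omega$ is connected and that $v\not\equiv0$, since otherwise there are no branch points. Put $\Sigma=\Sigma_v=\{v=0\}$ in class (D) and $\Sigma=\{v=0,\ Dv=0\}$ in class (H).

Call a non-zero symmetric two-valued function $v$ on a connected open set \emph{admissible} if it is either of class (D), or $C^{1,\mu}$ and locally of the form $\{\pm f\}$ off $\Sigma$ with $f$ harmonic. Such an $f$ is a \emph{branch} of $v$. By analyticity it is unique up to sign, so the germs of branches form a double cover of $\Omega\setminus\cB_v$. Quadratic expressions such as $|v|^2$, $v\otimes v$ and $D_iv\cdot D_jv$ are computed on a branch and are single-valued. We write $D_ev=\sum_ie^iD_iv$ for $e\in\R^n$, and $\cG(\{\pm a\},\{\pm b\})=\min\{|a-b|,|a+b|\}$.

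We use the following basic facts. For class (D) they are due to Almgren; see \cite[Section~3]{DS}. For class (H), and for (F4), see \cite[Sections 2--4 and Appendix]{SW}.

\begin{itemize}
\item[(F1)] The symmetric part $v$ of $u$ is admissible, $h$ is harmonic, and $\cB_u=\cB_v$. Every admissible $v$ satisfies $\cB_v\subset\Sigma$ and $\dim_\cH\Sigma\le d$.
\item[(F2)] For admissible $v$, $\zeta\in C_c^\infty(\Omega)$ and $\xi\in C^\infty_c(\Omega;\R^n)$,
\begin{equation}\label{e:var}
\int|Dv|^2\zeta=-\int v\cdot D_iv\,D_i\zeta,\qquad
\int|Dv|^2\operatorname{div}\xi=2\int D_iv\cdot D_jv\,D_i\xi^j .
\end{equation}
\item[(F3)] On compact subsets, the $C^{0,\vartheta}$ norm of an admissible $v$ is bounded by a constant times its $L^2$ norm, for some $\vartheta=\vartheta(n,m)>0$. In class (H) so is the $C^{1,1/2}$ norm. An $L^2_{\rm loc}$-bounded sequence $v_j$ from one class has a subsequence converging locally uniformly (in $C^1$ in class (H)), and the limit $v$ is zero or admissible. In particular, limits of points of $\Sigma_{v_j}$ lie in $\Sigma_v$.
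\item[(F4)] The complement in an open ball of a relatively closed $\cH^d$-null set is simply connected.
\end{itemize}
In (F3), if $e_j\to e$ and $D_{e_j}v_j\to0$ in $L^2$ on a ball, then $v$ is invariant in the direction $e$ on that ball, because $D_e(v\otimes v)=0$ there.

An admissible $\varphi$ on $\R^n$ with $0\in\Sigma_\varphi$ is \emph{cylindrical} if it is homogeneous, of degree $\alpha$ say, and invariant along a $d$-dimensional subspace $L$, its \emph{axis}. Take coordinates $X=(x,y)\in\R^2\times\R^d$ with $L=\{x=0\}$ and $x=re^{i\theta}$. By (F1), $\Sigma_\varphi=L$. Continuing a branch around $L$ gives a function $r^\alpha f(\theta)$ with $f''+\alpha^2f=0$ and $f(\theta+2\pi)=\pm f(\theta)$. Hence
\begin{equation}\label{e:cyl}
\varphi=\{\pm\Rea(c\,r^\alpha e^{i\alpha\theta})\},\qquad c\in\mathbb C^m\setminus\{0\},\quad 2\alpha\in\mathbb Z,\quad 2\alpha\ge k_0 ,
\end{equation}
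where the last inequality follows from $0\in\Sigma_\varphi$.

\begin{lemma}\label{l:branch}
Let $v_j\to\varphi$ as in {\rm(F3)}, with $\varphi$ as in \eqref{e:cyl}. Let $W$ be a relatively compact open subset of the double cover $\{r>0,\ \theta\in\R/4\pi\mathbb Z\}$ of $\R^n\setminus L$. For large $j$, $v_j$ has a branch on $W$ converging to $\Rea(cr^\alpha e^{i\alpha\theta})$. Consequently, if $2\alpha$ is odd and $s>0$, then for large $j$ every disc $\{|x|\le s\}\times\{y\}$ with $|y|\le3$ meets $\cB_{v_j}$.
\end{lemma}

\begin{proof}
Cover $\overline W$ by finitely many small balls away from $L$. For large $j$ they miss $\Sigma_{v_j}$. On each of them, any subsequential limit of branches of $v_j$ is a branch of $\varphi$, so exactly one branch of $v_j$ is close to $\Rea(cr^\alpha e^{i\alpha\theta})$. These choices agree on overlaps. If $2\alpha$ is odd, the resulting branch changes sign on going once around the boundary of the disc. This is impossible if the disc misses $\cB_{v_j}$.
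\end{proof}

\section{The frequency and its derivatives in the centre}\label{s:freq}

Let $v$ be admissible. Fix a radial $\kappa\in C_c^\infty(B_1)$ with $0\le\kappa\le1$ and $\kappa=1$ on $B_{1/2}$. Let $g\in C^\infty_c(B_1)$ be the non-negative radial function with $Dg=-\kappa X$. Write $\kappa_{Z,\rho}(X)=\kappa((X-Z)/\rho)$, and similarly $g_{Z,\rho}$. For $\overline{B_\rho(Z)}\subset\Omega$ set
\[
H(Z,\rho)=\int|v|^2\kappa_{Z,\rho}>0,\qquad I(Z,\rho)=\rho^2\int|Dv|^2g_{Z,\rho},\qquad N=\frac IH .
\]
These are smooth functions of $(Z,\rho)$. A dot denotes $\rho\,\partial_\rho$, and $\nabla$ denotes differentiation in $Z$. Put $R_Z=(X-Z)\cdot Dv$. Taking $\zeta=g_{Z,\rho}$, $\xi=(X-Z)g_{Z,\rho}$ and $\xi=e\,g_{Z,\rho}$ in \eqref{e:var}, we obtain
\begin{equation}\label{e:first}
\begin{gathered}
I=\int v\cdot R_Z\,\kappa_{Z,\rho},\qquad \dot H=nH+2I,\qquad \dot I=nI+2\int|R_Z|^2\kappa_{Z,\rho},\\
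\nabla_eH=2\int v\cdot D_ev\,\kappa_{Z,\rho},\qquad \nabla_eI=2\int R_Z\cdot D_ev\,\kappa_{Z,\rho}.
\end{gathered}
\end{equation}
With $w=w_{Z,\rho}=R_Z-N(Z,\rho)v$ and $k=k_{Z,\rho}=\kappa_{Z,\rho}/H(Z,\rho)$, this gives
\begin{equation}\label{e:N}
\int w\cdot v\,k=0,\qquad \dot N=2\int|w|^2k,\qquad \nabla_eN=2\int w\cdot D_ev\,k .
\end{equation}
So $N$ is non-decreasing in $\rho$, and the \emph{frequency} $\cN(Z)=\lim_{\rho\to0}N(Z,\rho)$ is upper semicontinuous. Off $\cB_v$ it is the vanishing order of a branch, and so is an integer. Since $2N=\dot H/H-n$, the function $N$ and all its derivatives converge when $v$ converges as in (F3) to a non-zero limit.

Let $v_{Z,\rho}(X)=\rho^{n/2}H(Z,\rho)^{-1/2}v(Z+\rho X)$. Suppose that $Z_j\to Z$ in $\Sigma$, $\rho_j\to0$, and $N(Z_j,t\rho_j)\to\alpha$ for every $t>0$. By (F3) and the formula for $\dot H$, a subsequence of $v_{Z_j,\rho_j}$ converges to an admissible $\varphi$ on $\R^n$ with $0\in\Sigma_\varphi$ and $N_\varphi(0,\cdot)\equiv\alpha$. By \eqref{e:N}, $\varphi$ is homogeneous of degree $\alpha$. When $Z_j\equiv Z$ we call $\varphi$ a \emph{blow-up} at $Z$. Homogeneity and monotonicity give
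\begin{equation}\label{e:hom}
N_\varphi(Y,\rho)\le\lim_{t\to\infty}N_\varphi(Y/t,1)=\alpha\qquad\text{for all }Y,\rho.
\end{equation}

\noindent{\bf Standing assumption.} In the rest of this section and in Section~\ref{s:rect}, $U$ is a convex set and
\begin{equation}\label{e:stand}
\overline{B_{8r_0}(Z)}\subset\Omega,\qquad N(Z,8r_0)\le\Lambda\qquad\text{for all }Z\in U.
\end{equation}
Centres lie in $U$, radii $\rho$ lie in $(0,r_0]$, and constants $C$ depend only on $n,m,\Lambda$. Every closed ball $U\subset\Omega$ satisfies \eqref{e:stand} for some $r_0$ and $\Lambda$.

The formula for $\dot H$ gives $H(Z,8\rho)\le CH(Z,\rho)$. Hence, for $|Y-Z|\le\rho$ and $l=0,1,2$,
\begin{equation}\label{e:doub}
\begin{gathered}
\int_{B_{2\rho}(Z)}\big(|v|^2+\rho^2|Dv|^2\big)\le CH(Z,\rho),\qquad H(Y,\rho)\le CH(Z,\rho),\\
|\nabla^lk|\le C\rho^{-l}H(Z,\rho)^{-1}\mathbf 1_{B_\rho(Z)} .
\end{gathered}
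\end{equation}
Define
\[
\omega(Z,\rho)=\big(N(Z,8\rho)-N(Z,\rho)\big)^{1/2},\qquad
[f]=[f]_{Z,\rho}=\Big(H(Z,\rho)^{-1}\int_{B_\rho(Z)}|f|^2\Big)^{1/2}.
\]

\begin{lemma}\label{l:two}
Let $|Y-Z|\le\rho$ and $0\le a\le N(Z,\rho)$. Then
\begin{itemize}
\item[(a)] $\int_{B_{2\rho}(Z)}|R_Z-av|^2\le C\big(N(Z,8\rho)-a\big)H(Z,\rho)$, and in particular $[w]\le C\omega$;
\item[(b)] $N(Y,\rho)\le N(Z,\rho)+C\omega(Z,\rho)^2$;
\item[(c)] $[D_{Y-Z}v]_{Z,\rho}\le C\big(\omega(Y,\rho)+\omega(Z,\rho)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $s\in[4\rho,8\rho]$ with $\dot N(Z,s)\log2\le N(Z,8\rho)-a$. Then $\kappa_{Z,s}=1$ on $B_{2\rho}(Z)$, and $R_Z-av=w_{Z,s}+(N(Z,s)-a)v$. Now use \eqref{e:N} and \eqref{e:doub}.

(b) Take $a=N(Z,\rho)$, $e=Y-Z$, $w=w_{Z,\rho}$ and $\kappa_t=\kappa_{Z+te,\rho}$. By \eqref{e:first},
\[
\frac{d}{dt}(I-aH)(Z+te,\rho)=2\int(w-tD_ev)\cdot D_ev\,\kappa_t .
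\]
Put $p=\int_0^1\kappa_t\,dt$, which vanishes outside $B_{2\rho}(Z)$. Since $0\le\kappa_t\le1$, we have $\int_0^1t\kappa_t\,dt\ge p^2/2$. Therefore
\[
(I-aH)(Y,\rho)\le\int\big(2p\,w\cdot D_ev-p^2|D_ev|^2\big)\le\int_{B_{2\rho}(Z)}|w|^2 .
\]
Divide by $H(Y,\rho)$ and use (a) and \eqref{e:doub}.

(c) We have $D_{Y-Z}v=w_{Z,\rho}-w_{Y,\rho}+(N(Z,\rho)-N(Y,\rho))v$ and $B_\rho(Z)\subset B_{2\rho}(Y)$. Apply (a) and (b) at both centres.
\end{proof}

Now define the symmetric matrices $A=A(Z,\rho)$ and $G=G(Z,\rho)$ by
\[
A=-\tfrac12\rho^2\nabla^2N,\qquad G_{ij}=\rho^2\int D_iv\cdot D_jv\,k .
\]

\begin{lemma}\label{l:hess}
We have
\begin{equation}\label{e:hess1}
|\partial_\rho(\rho^2\nabla N)|\le C\omega^2,\qquad |A-G|\le C\omega,\qquad|\dot A|\le C\omega .
\end{equation}
If $|Y-Z|\le\rho$, $e=(Y-Z)/\rho$ and $\bar\omega=\omega(Y,\rho)+\omega(Z,\rho)$, then at $(Z,\rho)$
\begin{equation}\label{e:hess2}
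|Ae|\le C\bar\omega,\qquad|\dot Ae|\le C\bar\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
For any $e\in\R^n$ we have $\nabla_ew=-D_ev-(\nabla_eN)v$. Differentiate the second formula in \eqref{e:N} and use the other two:
\[
\nabla_e\dot N=4\int w\cdot\nabla_ew\,k+2\int|w|^2\nabla_ek=-2\nabla_eN+2\int|w|^2\nabla_ek .
\]
This is $(\star)$. Differentiating the third formula in \eqref{e:N}, and then $(\star)$, gives
\begin{align*}
A_{ij}-G_{ij}&=\rho^2(\nabla_iN)\int v\cdot D_jv\,k-\rho^2\int w\cdot D_jv\,\nabla_ik,\\
\dot Ae&=2\rho^2\int w\cdot\big(D_ev+(\nabla_eN)v\big)\nabla k-\rho^2\int|w|^2\,\nabla_e\nabla k .
\end{align*}
By \eqref{e:N}, \eqref{e:doub} and Lemma~\ref{l:two}(a), $|\nabla N|\le C\omega/\rho$. The three identities and Cauchy--Schwarz now give \eqref{e:hess1}, together with
\[
|Ae|\le C\big(\rho[D_ev]+\omega|e|\big),\qquad|\dot Ae|\le C\omega\big(\rho[D_ev]+\omega|e|\big).
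\]
For $e=(Y-Z)/\rho$, Lemma~\ref{l:two}(c) says that $\rho[D_ev]\le C\bar\omega$.
\end{proof}

Let $P=P(Z,\rho)$ be the orthogonal projection onto the span of $d$ orthonormal eigenvectors of $A$ belonging to its $d$ smallest eigenvalues. Ties are broken arbitrarily.

\begin{lemma}\label{l:nondeg}
There are $c_0,\omega_0>0$, depending only on $n,m,\Lambda$, such that if $Z\in\Sigma$ and $\omega(Z,\rho)\le\omega_0$, then the two largest eigenvalues of $A(Z,\rho)$ are at least $c_0$. In particular,
\begin{equation}\label{e:P}
|e-Pe|\le c_0^{-1}|Ae|\qquad\text{for all }e\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:hess1} it suffices to bound the second largest eigenvalue of $G$ from below. Suppose there is no such bound. By rescaling, \eqref{e:doub} and (F3), we obtain an admissible function on $B_2$ with $0\in\Sigma$ which is invariant in $B_{1/2}$ along a hyperplane. Then $\Sigma$ contains an $(n-1)$-dimensional disc, contrary to (F1).
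\end{proof}

\section{Statement of the two main estimates}

Theorem~A follows from the first of the next two statements. Theorems B and C use the second as well.

\begin{theorem}\label{t:pinched}
Let $n\ge3$. There is $\varepsilon=\varepsilon(n,m,\Lambda)>0$ with the following property. Assume \eqref{e:stand}, let $0<r_1\le r_0$, and let $S\subset\Sigma\cap U$ be a compact set on which $N(\cdot,8r_1)-\cN\le\varepsilon$. Then $\cH^d(S)<\infty$ and $S$ is countably $d$-rectifiable.
\end{theorem}

\begin{lemma}\label{l:decay}
For each $\alpha>0$ there is $\delta=\delta(n,m,\alpha)\in(0,1/10)$ with the following property. Let $v$ be admissible on $B_{2/\delta}$, with $0\in\Sigma$, $\cN(0)\ge\alpha$ and $N(0,1/\delta)\le\alpha+\delta$. Suppose that, for some $d$-dimensional subspace $L$, every point of $L\cap B_3$ is within distance $\delta$ of $\{\cN\ge\alpha\}$. Then
\[
N(0,1)-\alpha\le(1-\delta)\big(N(0,1/\delta)-\alpha\big).
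\]
\end{lemma}

\section{Rotation of the axis and rectifiability}\label{s:rect}

In this section $n\ge3$. We say that $Y_1,\dots,Y_d\in U\cap B_\rho(Z)$ are \emph{$\tau$-spread} if each $Y_i$ is at distance at least $\tau\rho$ from the affine span of $Z,Y_1,\dots,Y_{i-1}$.

\begin{lemma}\label{l:tilt}
For each $\tau>0$ there are $\omega_\tau,C_\tau>0$, depending also on $n,m,\Lambda$, such that the following holds. Let $Z\in\Sigma$, let $Y_1,\dots,Y_d$ be $\tau$-spread in $B_\rho(Z)$, and suppose that $\bar\omega:=\omega(Z,\rho)+\sum_i\omega(Y_i,\rho)\le\omega_\tau$. Then $P(Z,\cdot)$ is smooth near $\rho$, and
\[
|\dot P(Z,\rho)|\le C_\tau\,\bar\omega^2 .
\]
\end{lemma}

\begin{proof}
Put $e_i=(Y_i-Z)/\rho$. By \eqref{e:hess2} and \eqref{e:P}, $|e_i-Pe_i|\le C\bar\omega$. So for small $\omega_\tau$ the vectors $Pe_i$ form a basis of the range of $P$, in which unit vectors have coefficients bounded in terms of $n$ and $\tau$. Moreover,
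\[
|APe_i|=|PAe_i|\le C\bar\omega,\qquad|\dot APe_i|\le|\dot Ae_i|+|\dot A|\,|e_i-Pe_i|\le C\bar\omega^2 .
\]
Hence $|AP|\le c_0/2$ and $|\dot AP|\le C_\tau\bar\omega^2$. The first bound separates the $d$ smallest eigenvalues from the other two, so $P$ is smooth near $\rho$.

Let $P^\perp=1-P$ and $T=\dot PP=P^\perp\dot P$, so that $\dot P=T+T^{t}$. Differentiating $P^\perp AP=0$ gives $AT-TAP=-P^\perp\dot AP$. The range of $T$ lies in that of $P^\perp$, so $|AT|\ge c_0|T|$. Therefore $\frac12c_0|T|\le|\dot AP|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pinched}]
We may assume that $\diam S<r_1/20$. The main point is the following.

\noindent{\bf Claim.} \emph{Let $K\subset S$ be compact, let $\nu$ be the restriction of $\cH^d$ to $K$, and suppose that $M=\sup_{X,\rho}\rho^{-d}\nu(B_\rho(X))$ is positive and finite. Then $M\le C(n)$, and some $d$-dimensional Lipschitz graph has positive $\nu$ measure.}

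Choose a ball of radius $r\le r_1/20$ with measure at least $Mr^d/2$, and let $F$ be its intersection with $K$. Rescale so that $r=1/20$, and replace $\nu$ by its restriction to $F$, regarded as an outer measure. Then $r_1\ge1$, $\diam F\le1/10$ and $\nu(F)\ge c(n)M$, and every ball of radius $\rho$ has measure at most $M\rho^d$.

\emph{Step 1: choice of a plane.} For $Z\in F$ and $\rho\le1$ put
\[
\Theta(Z,\rho)=\omega(Z,\rho)^2+\frac1{M\rho^d}\int_{B_\rho(Z)}\omega(Y,\rho)^2\,d\nu(Y),\qquad J(Z)=\int_0^1\Theta(Z,\rho)\frac{d\rho}\rho .
\]
At points of $S$ we have $\omega^2\le\varepsilon$ and, by telescoping, $\int_0^1\omega^2\,d\rho/\rho\le\varepsilon\log8$. Fubini's theorem gives $\int J\,d\nu\le5\varepsilon\,\nu(F)$, so $J\le10\varepsilon$ on at least half of $F$. Take a finite $\frac18$-net of the rank $d$ orthogonal projections. We find a member $\pi$ of the net and a set $F'\subset F$ with $\nu(F')\ge c_1M$, where $c_1=c_1(n)>0$, such that
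\[
J(Z)\le10\varepsilon,\qquad|P(Z,1)-\pi|\le\tfrac18\qquad\text{for }Z\in F'.
\]

\emph{Step 2: the plane persists while the density is large.} Put $\lambda=10^{-d}c_1/2$. For $Z\in F'$ let $r_Z$ be the supremum of those $\rho\le1$ for which $\nu(B_\rho(Z))\le\lambda M\rho^d$, with $r_Z=0$ if there are none. Then $r_Z\le1/10$ and $\nu(B_{r_Z}(Z))\le\lambda Mr_Z^d$.

Let $r_Z<\rho\le1$, so that $\nu(B_\rho(Z))>\lambda M\rho^d$. The points $Y\in B_\rho(Z)$ with $\omega(Y,\rho)^2>2\Theta(Z,\rho)/\lambda$ have measure at most $\frac12\lambda M\rho^d$. The points of $B_\rho(Z)$ within $\tau\rho$ of a given affine plane of dimension less than $d$ are covered by $C(n)\tau^{1-d}$ balls of radius $\tau\rho$. So they also have measure at most $\frac12\lambda M\rho^d$, if $\tau=\tau(n)$ is small. We can therefore choose, one at a time, $\tau$-spread points $Y_1,\dots,Y_d\in F\cap B_\rho(Z)$ with $\omega(Y_i,\rho)^2\le2\Theta(Z,\rho)/\lambda$.

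For small $\varepsilon$, Lemma~\ref{l:tilt} gives $|\dot P(Z,\rho)|\le C\Theta(Z,\rho)$. Integrating in $\rho$,
\[
|P(Z,\rho)-\pi|\le\tfrac18+CJ(Z)\le\tfrac14\qquad\text{for }Z\in F',\ r_Z<\rho\le1 .
\]
Let $Y,Z\in F'$ be distinct with $|Y-Z|\ge r_Z/5$, and take $\rho=6|Y-Z|\in(r_Z,1)$. By \eqref{e:hess2} and \eqref{e:P}, $|(1-P(Z,\rho))(Y-Z)|\le C\sqrt\varepsilon\rho\le\frac14|Y-Z|$. Hence
\begin{equation}\label{e:cone}
|\pi(Y-Z)|\ge\tfrac12|Y-Z|\qquad\text{whenever }Y,Z\in F',\ |Y-Z|\ge r_Z/5 .
\end{equation}

\emph{Step 3: projection.} By the $5r$-covering lemma, $\{Z\in F':r_Z>0\}$ is covered by balls $B_{s_i}(Z_i)$, with $Z_i\in F'$ and $s_i=r_{Z_i}$, such that the balls $B_{s_i/5}(Z_i)$ are disjoint. By \eqref{e:cone}, the $d$-dimensional discs with centres $\pi Z_i$ and radii $s_i/10$ are disjoint. They lie in a disc of radius $1$, so $\sum s_i^d\le10^d$. Thus
\[
\nu\{Z\in F':r_Z>0\}\le\lambda M\sum_is_i^d\le c_1M/2 .
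\]
So $F''=\{Z\in F':r_Z=0\}$ has measure at least $c_1M/2$. By \eqref{e:cone}, $F''$ lies on a Lipschitz graph over the range of $\pi$, and $\cH^d(F'')\le2^d\cH^d(\pi F'')\le C(n)$. This proves the Claim.

To finish we use two classical facts \cite[Chapters 6 and 8]{Ma}. A set of finite $\cH^d$ measure has upper $d$-density at most $1$ at almost all of its points. And, by a theorem of Besicovitch, the $\cH^d$ measure of a compact set is the supremum of the measures of its compact subsets of finite measure.

By the first fact and Egorov's theorem, any compact $K'\subset S$ of positive finite measure contains a compact $K$, of at least half its measure, to which the Claim applies. Hence $\cH^d(K')\le C(n)r_1^d$. By the second fact, $\cH^d(S)<\infty$. The Claim also shows that no compact subset of $S$ of positive measure is purely unrectifiable. So $S$ is countably $d$-rectifiable.
\end{proof}

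\section{Decay of the frequency}\label{s:decay}

Write $X=(x,y)\in\R^2\times\R^d$ and $r=|x|$. Given $\alpha$, put
\[
p_Z=R_Z-\alpha v,\qquad q=x\cdot D_xv-\alpha v,\qquad\cL\zeta=\Delta\zeta+2\alpha r^{-1}\zeta_r .
\]
The operator $\cL$ is applied only to smooth functions invariant under rotations of $x$. For these, $r^{-1}\zeta_r$ is smooth. The first identity in \eqref{e:var} gives
\begin{equation}\label{e:L}
\frac12\int|v|^2\cL\zeta=\int\big(|Dv|^2\zeta+\alpha|v|^2r^{-1}\zeta_r\big).
\end{equation}
In particular, $\frac12\int|v|^2\cL g=(I-\alpha H)(0,1)$.

\begin{lemma}\label{l:id}
Let $\eta\in C_c^\infty(\Omega)$ be invariant under rotations of $x$, and let $\zeta=r\eta_r+2\alpha\eta$. Then
\[
\int|v|^2\cL\zeta=4\int\big(r^{-1}\eta_r|q|^2+q\cdot(D_y\eta\cdot D_yv)-\eta|D_yv|^2\big).
\]
\end{lemma}

\begin{proof}
Put $b=r^{-1}\eta_r$. The second identity in \eqref{e:var}, with $\xi=\eta\,(x,0)$, reads
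\[
\int\big(r\eta_r|Dv|^2+2\eta|D_yv|^2\big)=2\int(q+\alpha v)\cdot(D\eta\cdot Dv).
\]
By the first identity, $\int v\cdot(D\eta\cdot Dv)=-\int\eta|Dv|^2$. Also $D\eta\cdot Dv=b(q+\alpha v)+D_y\eta\cdot D_yv$. So
\[
\int\zeta|Dv|^2-2\alpha\int b\,q\cdot v=2\int\big(b|q|^2+q\cdot(D_y\eta\cdot D_yv)-\eta|D_yv|^2\big).
\]
Finally, $2q\cdot v=x\cdot D_x|v|^2-2\alpha|v|^2$. An integration by parts gives
\[
-2\int b\,q\cdot v=\int|v|^2(rb_r+2b+2\alpha b)=\int|v|^2r^{-1}\zeta_r ,
\]
and the lemma follows from \eqref{e:L}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:decay}]
Suppose the lemma fails for a sequence $v=v_j$ from one class, with $\delta=\delta_j\to0$. We omit the index $j$. Normalize so that $H(0,1)=1$ and $L=\{x=0\}$. Put $E^2=N(0,1/\delta)-\alpha$ and $S=B_4\cap\{\cN\ge\alpha\}$. Then
\begin{equation}\label{e:fail}
0<E^2\le\delta,\qquad N(0,1)-\alpha>(1-\delta)E^2 .
\end{equation}
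Below, radii are fixed before $j\to\infty$. Inequalities hold for all large $j$, uniformly in $Z\in S$. Terms $o(\cdot)$ may depend on the radii, but constants $C$ depend only on $n,m,\alpha$.

A subsequence converges to an admissible $\varphi$, homogeneous of degree $\alpha$, with $0\in\Sigma_\varphi$. By \eqref{e:hom}, the standing assumption holds for large $j$ with $U=B_4$, $\Lambda=\alpha+1$ and any fixed $r_0$. By \eqref{e:fail}, $\omega(0,\rho)^2\le\delta E^2$ for $1\le\rho\le1/(8\delta)$. Lemma~\ref{l:two}(a),(b) and monotonicity then give, for every fixed $\rho$,
\begin{equation}\label{e:pinch}
\|p_0\|_{L^2(B_\rho)}=o(E),\qquad\alpha\le N(Z,\rho)\le\alpha+2E^2\quad(Z\in S).
\end{equation}
Lemma~\ref{l:two}(c) gives $[D_Zv]_{0,4}\le CE$ for $Z\in S$. So $\varphi$ is cylindrical with axis $L$. In particular $2\alpha$ is a positive integer.

\emph{Step 1: $S$ lies within $o(E)$ of a plane.} Fix $\rho\ge4$ and let $Z\in S$. Since $\rho^2\nabla N$ tends to zero with $\rho$, we may integrate the first estimate in \eqref{e:hess1} from radius $0$. By \eqref{e:pinch},
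\[
\rho^2\int w_{Z,\rho}\cdot Dv\,k_{Z,\rho}=\tfrac12\rho^2\nabla N(Z,\rho)=O(\rho E^2)=o(E).
\]
By \eqref{e:doub}, $|k_{Z,\rho}-k_{0,\rho}|\le C\rho^{-1}H(Z,\rho)^{-1}\mathbf 1_{B_{2\rho}(Z)}$. So replacing $k_{Z,\rho}$ by $k_{0,\rho}$ changes the left side by at most $C\omega(Z,\rho)$. By \eqref{e:pinch}, $w_{Z,\rho}=-D_Zv+o(E)$ in $L^2(B_\rho)$. Thus $|G(0,\rho)Z|\le C\omega(Z,\rho)+o(E)$.

By \eqref{e:hess1}, both $G(0,\rho)-A(0,\rho)$ and $A(0,\rho)-A(0,1)$ are $o(E)$. Hence
\[
|A(0,1)Z|\le C\omega(Z,\rho)+o(E).
\]
For any fixed $l$ we have $\sum_{i=1}^l\omega(Z,8^i)^2\le2E^2$, so one of the radii $\rho=8^i$ gives $|A(0,1)Z|\le Cl^{-1/2}E+o(E)$. As $l$ is arbitrary, $|A(0,1)Z|=o(E)$.

By \eqref{e:P}, $S$ lies within $o(E)$ of the range of $P(0,1)$. This subspace converges to $L$, because every point of $L\cap B_3$ is within $\delta$ of $S$. After rotations tending to the identity, we may assume that
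\begin{equation}\label{e:flat}
\sup_{Z\in S}\dist(Z,L)=o(E),\qquad\sup_{Y\in L\cap B_3}\dist(Y,S)=o(1).
\end{equation}

\emph{Step 2: estimates near the axis.} Fix $\tau\le1$. For $Z\in S$ we have $H(Z,2\tau)\le\tau^{n+2\alpha}H(Z,2)$, so Lemma~\ref{l:two}(a) and \eqref{e:pinch} give
\[
\int_{B_{4\tau}(Z)}|p_Z|^2\le CE^2\tau^{n+2\alpha}.
\]
If $Y$ is the projection of $Z$ to $L$, then $p_Y=p_Z+D_{Z-Y}v=p_Z+o(E)$ in $L^2_{\rm loc}$, by \eqref{e:flat}.

Given $Y_*\in L\cap B_1$, choose such projections $Y_0,\dots,Y_d$ converging to $Y_*,Y_*+\tau e_3,\dots,Y_*+\tau e_n$, where $e_3,\dots,e_n$ is the standard basis of $L$. We have
\[
D_{Y_i-Y_0}v=p_{Y_0}-p_{Y_i},\qquad q=p_{Y_0}-(y-Y_0)\cdot D_yv .
\]
Hence $\int_{B_{2\tau}(Y_*)}(|q|^2+\tau^2|D_yv|^2)\le CE^2\tau^{n+2\alpha}$. Summing over $C\tau^{-d}$ such balls,
\begin{equation}\label{e:tube}
\int_{\{r<\tau,\ |y|<1\}}\big(|q|^2+\tau^2|D_yv|^2\big)\le CE^2\tau^{2+2\alpha}.
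\end{equation}

\emph{Step 3: a cylindrical comparison function.} Fix $l\ge1$, and put $\tau=2^{-l}$ and $W_i=\{2^{-i-1}<r<2^{-i},\ |y|<1\}$. By Lemma~\ref{l:branch} we may regard $v$ as a single-valued harmonic function on the double cover of $\{\tau/4<r<2,\ |y|<2\}$. In the variables $t=\log r$, $\theta$, $y$, the function $V=r^{-\alpha}v$ satisfies
\[
V_t=r^{-\alpha}q,\qquad V_{\theta\theta}+\alpha^2V=-V_{tt}-2\alpha V_t-e^{2t}\Delta_yV .
\]
Let $\|\cdot\|_i$ be the $L^2$ norm over $W_i$ for the measure $dt\,d\theta\,dy$. By \eqref{e:tube}, $\|V_t\|_i\le CE$ for $0\le i\le l$, and $\|D_yV\|_0\le CE$.

Let $\overline V(\theta)$ be the average of $V$ against a fixed smooth probability density with compact support in $\{-\log2<t<0,\ |y|<1\}$. The Poincar\'e inequality gives $\|V-\overline V\|_0\le CE$. Averaging the equation and integrating by parts once gives $\|\overline V''+\alpha^2\overline V\|_{L^2}\le CE$. By Fourier series on $\R/4\pi\mathbb Z$, $\overline V$ is within $CE$ in $L^2$ of $\Rea(\tilde ce^{i\alpha\theta})$ for some $\tilde c\in\mathbb C^m$.

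Put $\tilde\varphi=\Rea(\tilde cr^\alpha e^{i\alpha\theta})$ and $\psi=v-\tilde\varphi$. Then $\|r^{-\alpha}\psi\|_0\le CE$ and $(r^{-\alpha}\psi)_t=V_t$. Integrating in $t$ gives $\|r^{-\alpha}\psi\|_i\le C(i+1)E$. That is,
\begin{equation}\label{e:psi}
\int_{W_i}|\psi|^2\,dX\le C(i+1)^2\,2^{-i(2+2\alpha)}E^2\qquad(0\le i\le l).
\end{equation}

\emph{Step 4: the contradiction.} Put
\[
\chi(X)=\kappa(x/\tau,0),\qquad\eta(X)=\chi(X)\int_0^1s^{2\alpha-1}g(sx,y)\,ds,\qquad\zeta=r\eta_r+2\alpha\eta .
\]
Then $\eta$ and $\zeta$ are supported in $\{r<\tau,\ |y|<1\}$, and $\zeta=g$ where $r\le\tau/2$. Also $|\eta|+|D_y\eta|\le C$ and $|r^{-1}\eta_r|+|\cL\zeta|\le C\tau^{-2}$. By Lemma~\ref{l:id} and \eqref{e:tube},
\begin{equation}\label{e:inner}
\int|v|^2\cL\zeta\le C\tau^{2\alpha}E^2 .
\end{equation}

The function $g-\zeta$ vanishes for $r\le\tau/2$. On the double cover,
\[
\big(|v|^2-|\psi|^2\big)\,\cL(g-\zeta)=(2v-\tilde\varphi)\cdot\Delta\big((g-\zeta)\tilde\varphi\big).
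\]
This has integral zero, because $2v-\tilde\varphi$ is harmonic. Next, $\cL(g-\zeta)-(1-\chi)\cL g$ vanishes outside $W_l$ and is bounded by $C\tau^{-2}$. Since $\cL g=-\operatorname{div}(\kappa X)-2\alpha\kappa$ and $X\cdot D\psi-\alpha\psi=p_0$, an integration by parts gives
\[
\int(1-\chi)|\psi|^2\cL g=\int\kappa\,\big(2(1-\chi)\,\psi\cdot p_0-|\psi|^2X\cdot D\chi\big).
\]
By \eqref{e:pinch} and \eqref{e:psi} we conclude that
\begin{equation}\label{e:outer}
\int|v|^2\cL(g-\zeta)\le C\tau^{-2}\int_{W_l}|\psi|^2+o(E^2)\le C(l+1)^2\tau^{2\alpha}E^2+o(E^2).
\end{equation}

Add \eqref{e:inner} and \eqref{e:outer}. The left sides sum to $2(N(0,1)-\alpha)$, which exceeds $E^2$ by \eqref{e:fail}. Dividing by $E^2$ and letting $j\to\infty$ gives $1\le C(l+1)^2\,4^{-\alpha l}$. This is false for large $l$.
\end{proof}

\section{Proofs of Theorems A, B and C}

\begin{proof}[Proof of Theorem A]
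Let $n=2$, and suppose that points $Z_j\in\Sigma\setminus\{Z\}$ converge to $Z\in\Sigma$. A blow-up $\varphi$ at $Z$ along the radii $|Z_j-Z|$ has a point of $\Sigma_\varphi$ on the unit circle. By homogeneity $\Sigma_\varphi$ contains a ray, contrary to (F1).

Let $n\ge3$. Choose $r_0,\Lambda$ so that \eqref{e:stand} holds with $U=B$, and let $\varepsilon$ be as in Theorem~\ref{t:pinched}. Then $\cB_u\cap B$ is the disjoint union of the finitely many sets
\[
\Gamma_i=\{Z\in\cB_u\cap B:\ i\varepsilon\le\cN(Z)<(i+1)\varepsilon\},\qquad0\le i\le\Lambda/\varepsilon .
\]
Given $Z\in\Gamma_i$, choose $r_1\le r_0$ with $N(Z,8r_1)<(i+1)\varepsilon$. By continuity, $N(\cdot,8r_1)<(i+1)\varepsilon$ on a closed ball $B'$ centred at $Z$. Hence
\[
\Gamma_i\cap B'=\cB_u\cap B\cap B'\cap\{\cN\ge i\varepsilon\}.
\]
This set is compact and satisfies the hypothesis of Theorem~\ref{t:pinched}. So $\Gamma_i$ is locally compact, has locally finite measure, and is countably $d$-rectifiable.

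Positivity of the measure is proved as in \cite{SW,KW}. Suppose that $\cB_u$ is $\cH^d$-null in an open ball. By (F4), $v$ has a single-valued branch on the complement of $\cB_u$ in that ball. Closed $\cH^{n-2}$-null sets are removable for locally bounded harmonic functions, so the branch extends to the ball. Thus the ball contains no branch point.
\end{proof}

The next lemma turns decay of the frequency into an expansion.

\begin{lemma}\label{l:exp}
Let $Z\in\Sigma$ and $\cN(Z)=\alpha$. Suppose that the rescalings $v_{Z,\rho}$ satisfy the hypotheses of Lemma~\ref{l:decay} for all $\rho\le\rho_1$. Then $\rho^{-\alpha}v(Z+\rho\,\cdot)$ converges as $\rho\to0$ to a non-zero function $\varphi_Z$, which is a multiple of the unique blow-up at $Z$. Moreover $A(Z,\rho)$ converges to a matrix $A_Z$, and for small $\rho$
\begin{equation}\label{e:exp}
\omega(Z,\rho)+|A(Z,\rho)-A_Z|\le C\rho^\beta,\qquad\sup_{X\in B_\rho}\cG\big(v(Z+X),\varphi_Z(X)\big)^2\le C\rho^{2\alpha+\gamma}.
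\end{equation}
Here $\beta\in(0,1)$ and $\gamma>0$ depend only on $n,m,\alpha$. For fixed $v$, $\alpha$ and $\rho_1$, the constant $C$ and the range of $\rho$ are locally uniform in $Z$.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{l:decay} gives $N(Z,\rho)-\alpha\le C\rho^{2\beta}$, where $\delta^{2\beta}=1-\delta$. With $|\dot A|\le C\omega$ this gives the first estimate. By the formula for $\dot H$, it also shows that $\rho^{-n-2\alpha}H(Z,\rho)$ has a positive finite limit.

Put $v^\rho(X)=\rho^{-\alpha}v(Z+\rho X)$. By (F1), almost every ray from $Z$ misses $\Sigma\setminus\{Z\}$. Along a branch on such a ray, $\rho\partial_\rho v^\rho=\rho^{-\alpha}p_Z(Z+\rho X)$. By Lemma~\ref{l:two}(a), this has norm at most $C\rho^\beta$ in $L^2(B_2)$. Integrating in $\rho$, we see that $v^\rho$ converges to some $\varphi_Z\neq0$, and that $\Phi=\cG(v^\rho,\varphi_Z)$ satisfies $\int_{B_2}\Phi^2\le C\rho^{2\beta}$.

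By (F3), $\Phi$ is bounded in $C^{0,\vartheta}(B_{3/2})$. Hence $\sup_{B_1}\Phi^{2+n/\vartheta}\le C\int_{B_2}\Phi^2$, which gives the second estimate.
\end{proof}

If $\varphi_Z$ is cylindrical, then \eqref{e:cyl} and \eqref{e:exp} give the expansion in Theorem~B with $k_Z=2\alpha$. One takes $\epsilon_Z$ to be the difference between a value of $v$ and the nearer value of $\varphi_Z$.

\begin{proof}[Proof of Theorem B]
By Theorem~A and Egorov's theorem, almost all of $\cB_u$ is covered by countably many compact rectifiable sets $K\subset\cB_u$ of finite measure, on each of which $N(\cdot,\rho)\to\cN$ uniformly. At almost every $Z\in K$, the set $K$ has an approximate tangent plane $L$ \cite[Chapter~15]{Ma}. In particular,
\begin{equation}\label{e:tan}
\sup_{Y\in L\cap B_3}\dist\big(Y,\rho^{-1}(K-Z)\big)\to0\qquad\text{as }\rho\to0 .
\end{equation}
Since $\omega(\cdot,\rho)\to0$ uniformly on $K$, Lemma~\ref{l:two}(c) shows that every blow-up at such a point is invariant along $L$. It is therefore cylindrical, and $2\cN(Z)$ is an integer by \eqref{e:cyl}.

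We may thus choose the sets $K$ so that $\cN$ is a constant $\alpha$ on each of them. Then \eqref{e:tan} shows that Lemma~\ref{l:exp} applies at almost every point of $K$, and $\varphi_Z$ is cylindrical.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $\alpha=k_0/2$. For any admissible function, the proof of Theorem~B shows that $\cN\ge\alpha$ almost everywhere on the branch set. By the positivity of measure in Theorem~A, such points are dense in the branch set. By upper semicontinuity, $\cN\ge\alpha$ at every branch point.

Let $Z_j\in\cB_u$, $Z_j\to Z_0$ and $\rho_j\to0$. For all $t>0$ and all small $s>0$,
\[
\alpha\le\liminf_jN(Z_j,t\rho_j)\le\limsup_jN(Z_j,t\rho_j)\le N(Z_0,s).
\]
So $N(Z_j,t\rho_j)\to\alpha$, and a subsequence of $v_{Z_j,\rho_j}$ converges to some $\varphi$, homogeneous of degree $\alpha$. As $\alpha$ is not an integer, $0\in\cB_\varphi$. So $\cB_\varphi$ has positive $\cH^d$ measure, and spans a subspace of dimension at least $d$.

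For $Y\in\cB_\varphi$, the lower bound $\cN_\varphi(Y)\ge\alpha$ and \eqref{e:hom} give $N_\varphi(Y,\cdot)\equiv\alpha$. Then $D_Y\varphi=0$ by Lemma~\ref{l:two}(c). Hence $\varphi$ is cylindrical. By Lemma~\ref{l:branch}, the branch sets of $v_{Z_j,\rho_j}$ come arbitrarily close to every point of its axis in $B_3$, uniformly.

Since the sequences were arbitrary, there is $\rho_1>0$ such that $v_{Z,\rho}$ satisfies the hypotheses of Lemma~\ref{l:decay} for all $Z\in\cB_u\cap B_{\rho_1}(Z_0)$ and all $\rho\le\rho_1$. Iterating that lemma shows that $\cN(Z)=\alpha$ at these points. The preceding argument, with $Z$ in place of $Z_0$, shows that their blow-ups are cylindrical. Lemma~\ref{l:exp} now gives the expansion with uniform constants.

It remains to see that $\cB_u$ is a submanifold. The matrix $A_Z$ is the matrix $A(0,1)=G(0,1)$ of $\varphi_Z$. So its kernel is the axis $L_Z$ of $\varphi_Z$, and its other two eigenvalues are at least $c_0$. By \eqref{e:exp}, $A_Z$ is a uniform limit of continuous functions of $Z$, so $L_Z$ depends continuously on $Z$. Using \eqref{e:hess2} and \eqref{e:exp} with $\rho=|Y-Z|$, we get
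\begin{equation}\label{e:C1}
\dist(Y-Z,L_Z)\le C|A_Z(Y-Z)|\le C|Y-Z|^{1+\beta}
\end{equation}
for all $Y,Z\in\cB_u$ near $Z_0$.

Take coordinates with $Z_0=0$ and $L_{Z_0}=\{x=0\}$, and let $s$ be small. By \eqref{e:C1} and the continuity of $L_Z$, each disc $\{|x|\le s\}\times\{y\}$ with $|y|\le s$ contains at most one branch point. By Lemma~\ref{l:branch}, it contains at least one. So $\cB_u$ is, near $Z_0$, the graph of a Lipschitz function $x=f(y)$. By \eqref{e:C1}, $f$ is approximated at each point by an affine function, with error at most $C|y'-y|^{1+\beta}$. Hence $f\in C^{1,\beta}$.
\end{proof}

\end{document}
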